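\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[The dynamical instability of complex Grassmannians]{Adjoint orbits, polarisation, and the dynamical instability of complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Murphy, and Waldron proved that the K\"ahler--Einstein metric on $Gr_{k}(\mathbb{C}^{n})$ is dynamically unstable under the Ricci flow when $n\neq 2k$. They verified a criterion of Kr\"oncke by evaluating the integral of the cube of an eigenfunction. We give a short proof in which only a constant is integrated. The Grassmannian is a conjugacy class of matrices, the matrix entries are eigenfunctions, and the trace of the cube is a non-zero constant; polarisation does the rest. We also give an elementary proof of their companion result, that Kr\"oncke's integral vanishes on every other compact irreducible Hermitian symmetric space.
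\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Kr\"oncke \cite{Kr} discovered in 2013 that, for $n>1$, a non-trivial ancient Ricci flow emerges from the Fubini--Study metric on $\mathbb{CP}^{n}$. A second proof was given by Knopf and Sesum \cite{KS}. The instability cannot be seen in the second variation of Perelman's entropy, and Kr\"oncke found it in the third. His criterion (Theorem \ref{ThmKr} below) applies to a metric with $\Ric=\frac{1}{2\tau}g$, and asks for a function $f$ with $\Delta f=-\frac{1}{\tau}f$ whose cube has non-zero integral.

Hall, Murphy, and Waldron \cite{HMW} determined the compact irreducible Hermitian symmetric spaces on which such a function exists. The purpose of this note is to give simpler proofs of their two theorems. Every space carries its symmetric metric, which is K\"ahler--Einstein and unique up to scale. The first theorem restricts the search to the Grassmannians.

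\begin{theorem}[\cite{HMW}]\label{ThmVan}
Suppose that $(M,g)$ is an irreducible Hermitian symmetric space of compact type other than a complex Grassmannian, and write $\Ric=\frac{1}{2\tau}g$. Then $\int_{M}f^{3}\,dV_{g}=0$ whenever $\Delta f=-\frac{1}{\tau}f$.
\end{theorem}

The second is the main result.

\begin{theorem}[\cite{HMW}]\label{ThmGr}
The Grassmannian $Gr_{k}(\mathbb{C}^{n})$ is dynamically unstable under the Ricci flow for all integers $1\leq k<n$ with $n\neq 2k$.
\end{theorem}

When $n=2k$ the criterion does not apply (see Remark \ref{Rem2k}), and we make no claim about stability in that case.

The proof of Theorem \ref{ThmGr} in \cite{HMW} uses the Duistermaat--Heckman formula to express the integral through a determinant. The determinant is expanded in Schur polynomials, and the coefficients are found from the hook length formula. Hall \cite{Hall} later gave another proof, evaluating the integral in local coordinates with the help of computer algebra. Related cubic forms on $\mathfrak{su}(n)$, and their polarisations, appear in the work of Nagy and Semmelmann \cite{NS} and of Schwahn and Semmelmann \cite{SS} on Einstein deformations of Grassmannians.

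Our observation is that the integral need not be evaluated. If every eigenfunction had a cube with zero integral then, by polarisation, every product of three eigenfunctions would have zero integral. However, on the Grassmannian a sum of such products is equal to the constant $nk(n-k)(n-2k)$. The whole proof consists of Lemma \ref{LemEig} and the few lines at the start of Section \ref{sec:4}. Like the earlier proofs, it ends with an appeal to Kr\"oncke's criterion; no result of \cite{HMW} is used.

We do take two ideas from \cite{HMW}: to obtain the eigenfunctions from an adjoint orbit and, for Theorem \ref{ThmVan}, to regard the integral as a cubic form invariant under the Weyl group. Where \cite{HMW} then uses the Chevalley--Shephard--Todd theorem and the table of degrees, we count hyperplanes. The principle that an invariant polynomial detects a non-zero moment of an orbit is familiar from the theory of spherical designs; see for example \cite{GS}.

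\section{Background}\label{sec:2}
\subsection{Stability}
Following \cite{Kr}, a compact Einstein manifold $(M,g)$ is called \textit{dynamically unstable} if some non-trivial solution of the volume normalised Ricci flow is defined on $(-\infty,0]$ and converges to $g$, modulo diffeomorphism, as $t\rightarrow-\infty$. Our sign convention is $\Delta=\tr\,\nabla^{2}$. When $\Ric=\frac{1}{2\tau}g$ with $\tau>0$, we write
$$E=\{f\in C^{\infty}(M,\mathbb{R}) : \Delta f=-\tfrac{1}{\tau}f\}.$$

\begin{theorem}[Kr\"oncke, Theorem 1.7 in \cite{Kr}]\label{ThmKr}
Let $(M,g)$ be a compact Einstein manifold of dimension at least $3$, other than a round sphere, with $\Ric=\frac{1}{2\tau}g$ and $\tau>0$. If $\int_{M}f^{3}\,dV_{g}\neq 0$ for some $f\in E$, then $(M,g)$ is dynamically unstable.
\end{theorem}

Rescaling $g$ leaves $E$ unchanged and multiplies the integral by a positive constant. We may therefore choose the scale freely.

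\subsection{Hermitian symmetric spaces and adjoint orbits}
The facts recalled here can be found in Chapters IV, V, and VIII of \cite{Hel}. An irreducible Hermitian symmetric space of compact type can be written as $M=G/K$. Here $G$ is a compact connected simple Lie group whose Lie algebra $\fg$ is the algebra of Killing fields, and $K$ is a connected subgroup whose Lie algebra $\fk$ has a one-dimensional centre $\mathbb{R}\xi$. We give $\fg$ the invariant inner product
$$\langle X,Y\rangle=-\tr(\ad_{X}\ad_{Y}).$$
The orthogonal complement $\fm$ of $\fk$ satisfies $[\fk,\fm]\subset\fm$ and $[\fm,\fm]\subset\fk$. It is identified with the tangent space at the base point $o$, and we scale $g$ to agree there with $\langle\cdot,\cdot\rangle$. For $X,Y\in\fm$, the curve $t\mapsto\exp(tX)o$ is a geodesic, and the curvature satisfies $\langle R(X,Y)Y,X\rangle=|[X,Y]|^{2}$.

Since $K$ fixes $\xi$, there is a $G$-equivariant map onto the adjoint orbit of $\xi$,
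$$Z:M\rightarrow\fg,\qquad Z(aK)=\Ad_{a}\xi .$$
Its components are the functions $f_{\eta}=\langle Z,\eta\rangle$, where $\eta\in\fg$.

\subsection{The eigenfunctions}
The following lemma is classical. We include its proof for completeness.

\begin{lemma}\label{LemEig}
We have $\Ric=\frac{1}{2}g$ and $\Delta Z=-Z$. Thus $\tau=1$, and $f_{\eta}\in E$ for every $\eta\in\fg$.
\end{lemma}
\begin{proof}
By equivariance it is enough to work at $o$. Let $\{e_{j}\}$ be the union of orthonormal bases of $\fk$ and $\fm$. Each map $\ad_{X}$ is skew-symmetric, so
\begin{equation}\label{Kill}
\langle X,Y\rangle=\sum_{j}\langle[e_{j},X],[e_{j},Y]\rangle\qquad\text{for all }X,Y\in\fg .
\end{equation}
If $Y\in\fm$, then $\ad_{Y}$ consists of two blocks, $\fm\rightarrow\fk$ and $\fk\rightarrow\fm$, each of which is minus the transpose of the other. Hence $\fk$ and $\fm$ contribute equally to (\ref{Kill}) when $X=Y$, and
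$$\Ric(Y,Y)=\sum_{e_{j}\in\fm}|[e_{j},Y]|^{2}=\tfrac{1}{2}|Y|^{2}.$$
Next, differentiating $Z$ twice along the geodesics $\exp(te_{j})o$ gives
$$\langle\Delta Z(o),\eta\rangle=\sum_{e_{j}\in\fm}\langle[e_{j},[e_{j},\xi]],\eta\rangle=-\sum_{e_{j}\in\fm}\langle[e_{j},\xi],[e_{j},\eta]\rangle=-\langle\xi,\eta\rangle .$$
The last step is (\ref{Kill}), to which $\fk$ contributes nothing because $[\fk,\xi]=0$. As $Z(o)=\xi$, the lemma follows.
\end{proof}

The converse is not needed for Theorem \ref{ThmGr}, but it is needed for Theorem \ref{ThmVan}.

\begin{lemma}\label{LemAll}
Every element of $E$ equals $f_{\eta}$ for some $\eta\in\fg$.
\end{lemma}
\begin{proof}
Matsushima's theorem \cite{Mat} states that, on a compact K\"ahler--Einstein manifold with $\tau>0$, the map $f\mapsto J\nabla f$ is an isomorphism from $E$ onto the space of Killing fields. Thus $\dim E=\dim\fg$. The kernel of $\eta\mapsto f_{\eta}$ is $\Ad$-invariant, hence an ideal, and it does not contain $\xi$. Since $\fg$ is simple, the kernel is zero.
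\end{proof}

\section{The proof of Theorem \ref{ThmVan}}\label{sec:3}
Let $\ft$ be the Lie algebra of a maximal torus of $G$, and let $W$ be the Weyl group. We identify $\ft$ with its dual using the inner product. The next fact is well known, and it has a direct proof.

\begin{lemma}\label{LemCubic}
For a root system of type $B_{\ell}$, $C_{\ell}$, $D_{\ell}$ $(\ell\geq4)$, $E_{6}$, or $E_{7}$, every $W$-invariant cubic form $P$ on $\ft$ is zero.
\end{lemma}
\begin{proof}
In types $B_{\ell}$, $C_{\ell}$, and $D_{4}$, the group $W$ contains $-1$, so $P=-P$.

The remaining types have rank $\ell\geq5$, and we use induction on $\ell$. Deleting a suitable node from the Dynkin diagram of $D_{\ell}$, $E_{6}$, or $E_{7}$ leaves that of $D_{\ell-1}$, $D_{5}$, or $E_{6}$ respectively. The remaining simple roots span a hyperplane $\nu^{\perp}\subset\ft$. The restriction of $P$ to this hyperplane is invariant under the smaller Weyl group, so it is zero. Hence $P$ vanishes on $(w\nu)^{\perp}$ for every $w\in W$.

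The vectors $w\nu$ span $\ft$, because $W$ acts irreducibly \cite[\S10.4]{Hum}. Thus $P$ vanishes on at least five distinct hyperplanes, and each gives a linear factor of $P$. A non-zero cubic has at most three linear factors, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmVan}]
In Cartan's classification \cite[Chapter X]{Hel}, the spaces with $\fg\cong\mathfrak{su}(n)$ are the Grassmannians, and every other space has one of the root systems in Lemma \ref{LemCubic}. The cubic form
\begin{equation}\label{Idef}
I(\eta)=\int_{M}f_{\eta}^{3}\,dV_{g}
\end{equation}
on $\fg$ is $\Ad$-invariant, since $f_{\Ad_{a}\eta}(ax)=f_{\eta}(x)$ and $G$ acts by isometries. Its restriction to $\ft$ is therefore $W$-invariant, and so is zero. Every adjoint orbit meets $\ft$, so $I=0$. Lemma \ref{LemAll} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{ThmGr}}\label{sec:4}
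For $M=Gr_{k}(\mathbb{C}^{n})$ we have $G=SU(n)$ and $K=S(U(k)\times U(n-k))$, and we take
$$\xi=\sqrt{-1}\,\Diag(\underbrace{n-k,\dots,n-k}_{k},\underbrace{-k,\dots,-k}_{n-k}).$$

\begin{proof}[Proof of Theorem \ref{ThmGr}]
Write $Z=\sqrt{-1}\,H$. By Lemma \ref{LemEig}, the entries $H_{pq}$ of the matrix $H$ belong to $E\otimes\mathbb{C}$. At each point of $M$ the matrix $Z$ is conjugate to $\xi$, so
\begin{equation}\label{Key}
\sum_{p,q,r}H_{pq}H_{qr}H_{rp}=\tr(H^{3})=k(n-k)^{3}-(n-k)k^{3}=nk(n-k)(n-2k).
\end{equation}
Suppose that $\int_{M}f^{3}\,dV_{g}=0$ for all $f\in E$. Putting $f=t_{1}f_{1}+t_{2}f_{2}+t_{3}f_{3}$ and taking the coefficient of $t_{1}t_{2}t_{3}$, we obtain
$$\int_{M}f_{1}f_{2}f_{3}\,dV_{g}=0$$
for all $f_{1},f_{2},f_{3}\in E$. By trilinearity the same holds on $E\otimes\mathbb{C}$. Integrating (\ref{Key}) now gives
$$0=nk(n-k)(n-2k)\,\vol(M,g),$$
which is false because $n\neq2k$. Hence $\int_{M}f^{3}\,dV_{g}\neq0$ for some $f\in E$.

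Finally, $n\neq2k$ forces $n\geq3$. Thus $M$ has real dimension $2k(n-k)\geq4$ and, being K\"ahler, is not a sphere. Theorem \ref{ThmKr} applies.
\end{proof}

We close with two remarks, which recover the further qualitative information in \cite{HMW}.

\begin{remark}
The eigenfunctions that satisfy the criterion can be identified. Let $n\neq2k$. On the matrices $\sqrt{-1}\,\Diag(x_{1},\dots,x_{n})$ with $\sum x_{j}=0$, the form $I$ in (\ref{Idef}) is a symmetric cubic in the $x_{j}$. Writing it in terms of power sums shows that it equals $c\sum x_{j}^{3}$ for a constant $c$. The proof above and Lemma \ref{LemAll} give $c\neq0$. Hence $I(\eta)\neq0$ exactly when $\tr(\eta^{3})\neq0$, which holds for instance when $\eta=\xi$.
\end{remark}

\begin{remark}\label{Rem2k}
If $n=2k$, then $\Ad_{b}\xi=-\xi$ for some $b\in SU(n)$. Up to a positive factor, $I(\eta)$ is the Haar integral $\int_{G}\langle\Ad_{a}\xi,\eta\rangle^{3}\,da$, and the substitution $a\mapsto ab$ reverses its sign. Thus $I=0$, and by Lemma \ref{LemAll} no eigenfunction satisfies the criterion.
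\end{remark}

\end{document}
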